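\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof:}\\}{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\begin{document}

\begin{center}
{\LARGE\bf Stability of the Clifford torus\\[1mm] for the M\"obius energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
We prove that the analogue of the Willmore conjecture for the M\"obius energy of Kusner and Sullivan is false in $\R^n$ for every $n\ge4$. There the Clifford torus is unstable, and for $n\ge5$ the equilateral torus has smaller energy. In $\R^3$, the Clifford torus is a strict local minimizer up to M\"obius transformations.
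\end{quote}

\section{Introduction}

For a smooth embedding $f:\Sigma\to\R^n$ of a closed, oriented surface, Kusner and Sullivan introduced in \cite{KS} the M\"obius energy
\begin{equation}\label{energy}
\E(f)=\int\limits_\Sigma\int\limits_\Sigma\frac{(1-\cos\vartheta)^2}{|f-f'|^4}\,d\mu\,d\mu',
\qquad \cos\vartheta=-(R\tau)\cdot\tau'.
\end{equation}
A prime indicates evaluation at the second point, $\mu$ is the area measure, $\tau$ is the oriented unit tangent $2$-vector, and $R$ is the reflection in the hyperplane orthogonal to $f-f'$. Geometrically, $\vartheta$ is the angle between the two oriented round $2$-spheres which pass through both points and touch the surface in one of them. The energy vanishes on round spheres. It is invariant under M\"obius transformations, so we may replace $\R^n$ by $S^n$.

For curves, the corresponding integral with exponent one equals O'Hara's knot energy \cite{OH} up to a constant, by a formula of Doyle and Schramm, see \cite{KS}. Freedman, He and Wang \cite{FHW} showed that it is minimized by round circles and attains its minimum in each prime knot type. For the self-avoidance properties of energies of type \eqref{energy}, we refer to K\"afer and von der Mosel \cite{KvdM}. A different extension of O'Hara's energy to surfaces is due to Auckly and Sadun \cite{AS}.

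The energy of the products of two circles was computed in \cite{KS}. It is least for the Clifford torus
\[
f_0(x,y)=\frac1{\sqrt2}\,(e^{ix},e^{iy})\in S^3,\qquad \E(f_0)=\frac{5\pi^3}3=51.67\ldots
\]
This raises the counterpart of the Willmore conjecture: does $f_0$ minimize $\E$ among all embedded tori? For the Willmore functional, which has the same invariance, the Clifford torus is stable by Weiner \cite{We}. It is the minimizer in $S^3$ by Marques and Neves \cite{MN}, and in every $S^n$ by recent work of Ni and Wang \cite{NW}. For $\E$, neither global nor local minimality has been decided in any dimension, as far as we know.

In this paper, we answer the question in the negative for all $n\ge4$, and we decide local minimality for all $n\ge3$.

\medskip\noindent
{\bf Theorem \ref{main}}
{\it The Clifford torus is a local minimizer of the M\"obius energy in $S^n$ if and only if $n=3$. More precisely:
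\begin{enumerate}
\item[(i)] Every smooth embedding $f:T^2\to S^3$ sufficiently close to $f_0$ in $C^4$ satisfies $\E(f)\ge5\pi^3/3$, with equality only for M\"obius images of the Clifford torus.
\item[(ii)] In $S^n$, $n\ge4$, the Clifford torus is a critical point of index at least $4(n-3)$.
\item[(iii)] The equilateral torus $3^{-1/2}(e^{ix},e^{iy},e^{-i(x+y)})$ in $S^5$ has energy
\[
\frac{\pi^4}3+\frac{8\pi^3}{9\sqrt3}=48.38\ldots
\]
\end{enumerate}}

\noindent
The instability extends to $S^p\times S^p$ for all $p\ge1$, see Theorem \ref{unstable}. We do not settle whether the Clifford torus is the global minimizer in $S^3$, and we do not identify the minimizer for $n\ge4$.

\section{Elementary properties of $\E$}\label{elem}

For embeddings of a closed, oriented $d$-manifold, we define $\vartheta$ as in \eqref{energy} and, following \cite{KS},
\[
\E(f)=\iint\Big(\frac{1-\cos\vartheta}{|f-f'|^2}\Big)^d\,d\mu\,d\mu'.
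\]
We put $T^2=\R^2/2\pi\mathbb Z^2$. First we check that the diagonal causes no difficulty.

\begin{proposition}\label{smooth}
$\E$ is a smooth function on the open set of $C^2$-embeddings, and it may be differentiated under the integral. For $f:T^2\to\R^4$ in a $C^2$-neighbourhood of $f_0$,
\begin{equation}\label{multi}
|D^j\E(f)(v_1,\dots,v_j)|\le C\prod_{i=1}^j\|v_i\|_{W^{2,3}}\qquad\mbox{for }j=1,2,3.
\end{equation}
\end{proposition}

\begin{pf}
Only pairs of points near the diagonal need an argument. In a chart, we write them as $X$ and $X+\ell e$ with $|e|=1$. Then $f'-f=\ell\,Df\,e+\ell^2A$ and $Df'=Df+\ell B$, where
\[
A=\int_0^1(1-t)\,D^2f(X+t\ell e)(e,e)\,dt,\qquad B=\int_0^1D^2f(X+t\ell e)\,e\,dt.
\]
The $d$-vector $R\tau+\tau'$ is a smooth function of the independent variables $(\ell,e,Df,A,B)$, as long as $Df\,e+\ell A\ne0$ and $Df$, $Df+\ell B$ have full rank. For $\ell=0$ it vanishes, since $R$ then reverses a tangent vector. Therefore
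\[
\frac{1-\cos\vartheta}{|f-f'|^2}=\frac{|\ell^{-1}(R\tau+\tau')|^2}{2\,|Df\,e+\ell A|^2}
\]
is smooth in these variables, and so are the area elements. As $(Df,A,B)$ depends linearly and boundedly on $f\in C^2$, the first assertion follows.

On $T^2$, this representation applies to all $\ell e\in[-\pi,\pi]^2$, and for $f$ near $f_0$ the variables stay in a compact subset of their domain. The $L^3(T^2\times T^2)$-norm of $(Df,A,B)$ is at most $C\|f\|_{W^{2,3}}$ by Minkowski's inequality. Now H\"older's inequality gives \eqref{multi}.
\end{pf}

We will use two expressions for the angle. Putting $u=\frac12|f-f'|^2$, we calculate $(R\,\partial_if)\cdot\partial_j'f'=-u\,\partial_i\partial_j'\log u$. Hence in oriented orthonormal frames
\begin{equation}\label{det}
\cos\vartheta=-\det\big(-u\,\partial_i\partial'_j\log u\big).
\end{equation}
For a surface in $S^3$ with unit normal $\nu$, we have $Rf=f'$ and $\det R=-1$. This gives $\cos\vartheta=(R\nu)\cdot\nu'$, that is
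\begin{equation}\label{normal}
u\,(1-\cos\vartheta)=(1-f\cdot f')(1-\nu\cdot\nu')-(f\cdot\nu')(\nu\cdot f').
\end{equation}

For two points of $T^2$, we write $\xi=x-x'$, $\eta=y-y'$, and we denote the mean over $(\xi,\eta)\in T^2$ by $\av{\,\cdot\,}$. Let $S_1,C_1,t_1$ be the sine, cosine and cotangent of $\xi/2$, and $S_2,C_2,t_2$ those of $\eta/2$. We put
\[
\alpha=S_1^2,\quad\beta=S_2^2,\quad U=\alpha+\beta,\quad r=\frac{\alpha-\beta}U,\quad q=\frac{\alpha\beta}{U^2}=\frac{1-r^2}4\in\Big[0,\frac14\Big].
\]
Then
\begin{equation}\label{rules}
\begin{array}{c}
\partial_\xi r=2qt_1,\qquad\partial_\eta r=-2qt_2,\qquad\partial_\xi q=-rqt_1,\qquad\partial_\eta q=rqt_2,\\[2mm]
\displaystyle\partial_\xi(q^2t_1)+\partial_\eta(q^2t_2)=\frac{q(3-16q)}{2U},\qquad(\partial_\xi^2-\partial_\eta^2)\,r=\frac{1-8q}U.
\end{array}
\end{equation}
The second line follows from $\partial_\xi t_1=-1/(2\alpha)$, $t_1^2=1/\alpha-1$, $1/\beta+1/\alpha=1/(qU)$ and $1/\beta-1/\alpha=r/(qU)$. All vector fields that we integrate by parts below are bounded, and smooth outside $(\xi,\eta)=0$, so no boundary terms occur. The moments $\av{U^iq^j}$ are listed in Appendix \ref{moments}.

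\section{The case of higher codimension}\label{high}

We consider $f_0(x,y)=(x,y)/\sqrt2$ on $S^p\times S^p\subseteq\R^{p+1}\times\R^{p+1}$. For $w:S^p\times S^p\to\R^N$ with $|w|<1$, we define the embedding
\[
f^w=\big(\sqrt{1-|w|^2}\,f_0,\ w\big):S^p\times S^p\to S^{2p+1+N}.
\]

\begin{theorem}\label{unstable}
For each $p\ge1$ there is $c_p>0$ with the following property. If $w$ has the components $w_i=x^TB_iy$ for real $(p+1)\times(p+1)$ matrices $B_1,\dots,B_N$, then
\[
\E(f^{tw})=\E(f_0)-c_p\,t^2\sum_{i=1}^N|B_i|^2+O(t^4).
\]
\end{theorem}

\begin{pf}
By Proposition \ref{smooth}, $\E(f^w)$ is smooth in $w$. It is invariant under signed permutations of the components of $w$, of $x$ and of $y$. Hence the expansion holds with some real $c_p$ independent of $N$, and it suffices to find its sign for $w=x\otimes y$. For this choice, $f^{tw}$ is homothetic to
\[
F_\varepsilon=\big(\sqrt{1-\varepsilon}\,x,\ \sqrt{1-\varepsilon}\,y,\ \sqrt\varepsilon\,x\otimes y\big),\qquad\varepsilon=\frac{2t^2}{1+t^2}.
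\]
We have to show that $\E(F_\varepsilon)$ has negative derivative at $\varepsilon=0$.

Let $\xi,\eta$ be the spherical distances of $x,x'$ and of $y,y'$. We put $a=1-\cos\xi=2\alpha$ and $b=1-\cos\eta=2\beta$. In this proof, $\av{\,\cdot\,}$ is the mean with density proportional to $(\sin\xi\sin\eta)^{p-1}$. All $F_\varepsilon$ induce the standard product metric, and
\[
u=\tfrac12|F_\varepsilon-F_\varepsilon'|^2=a+b-\varepsilon ab,\qquad u_a=1-\varepsilon b,\qquad u_b=1-\varepsilon a,\qquad u_au_b=1-\varepsilon u.
\]
In each factor, we take a frame which is parallel along the shortest geodesic between the two points and whose first vector is tangent to it. The matrix in \eqref{det} then splits into the blocks $u_aI_{p-1}$, $u_bI_{p-1}$ and
\[
u\,D^2_{(\xi,\eta)}\log u=\frac1u\begin{pmatrix}u_a\big(b-a-(1-\varepsilon)ab\big)&-\sin\xi\sin\eta\\-\sin\xi\sin\eta&u_b\big(a-b-(1-\varepsilon)ab\big)\end{pmatrix}.
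\]
Inserting $\sin^2\xi=a(2-a)$, $\sin^2\eta=b(2-b)$ and $a+b=u+\varepsilon ab$, we obtain
\[
\cos\vartheta=(1-\varepsilon u)^{p-1}\Big(1-\varepsilon u-2(1-3\varepsilon)\frac{ab}u-2\varepsilon^2ab+\varepsilon(1-2\varepsilon)\frac{a^2b^2}u\Big).
\]
As $\partial_\varepsilon u=-ab$, this gives at $\varepsilon=0$
\begin{equation}\label{derivative}
\frac{1-\cos\vartheta}u=2q,\qquad\partial_\varepsilon\frac{1-\cos\vartheta}u=p-6q-2(p-1)qu+q^2u(4-u).
\end{equation}
Since $qu(4-u)<1$ almost everywhere, we get with a constant $C_p>0$
\begin{equation}\label{bound}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\E(F_\varepsilon)<C_p\av{p\,q^{2p-1}-5q^{2p}-2(p-1)\,u\,q^{2p}}.
\end{equation}
For $p=1$, the mean equals $\frac1{2\pi}-\frac{25}{48\pi}<0$ by Proposition \ref{momentlist}.

Now let $p\ge2$. In the variables $(u,r)$, the density is proportional to
\[
u\,\big(qu^2(4-2u+qu^2)\big)^{p/2-1}\qquad\mbox{on }|r|<\min(1,4/u-1).
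\]
For fixed $u$, it is even and nonincreasing in $|r|$, hence a positive superposition of indicator functions of symmetric intervals. As $(4p+1)q^{2p}-p\,q^{2p-1}=\partial_r(rq^{2p})$, we conclude
\[
p\av{q^{2p-1}}\le(4p+1)\av{q^{2p}}.
\]
The involution $(a,b)\mapsto(2-a,2-b)$ preserves the measure and $|a-b|$, and it maps $u$ to $4-u$. Of two corresponding points, the one with $u\ge2$ has the larger $q$. Therefore
\[
\av{u\,q^{2p}}\ge2\av{q^{2p}}.
\]
By these two inequalities, the mean in \eqref{bound} is nonpositive, and the theorem follows.
\end{pf}

For $p=1$, the first formula in \eqref{derivative} recovers $\E(f_0)=(2\pi)^4\av{q^2}=5\pi^3/3$. In $S^5$ we can exhibit a definite gap.

\begin{proposition}\label{equilateral}
The torus $F=(e^{ix},e^{iy},e^{-i(x+y)})$ has $\E(F)=\pi^4/3+8\pi^3/(9\sqrt3)$.
\end{proposition}

\begin{pf}
Let $c_j,s_j$, $j=1,2,3$, be the cosines and sines of $\xi$, $\eta$, $-\xi-\eta$, and $a_j=1-c_j$. Then $u=a_1+a_2+a_3$, and the induced metric has determinant $3$. Summing over cyclic permutations, \eqref{det} reads
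\[
3(1-\cos\vartheta)=3+\sum c_1c_2-\frac1u\sum c_1(s_2-s_3)^2.
\]
With $s_2s_3=c_2c_3-c_1$ and $2c_1c_2c_3=\sum c_j^2-1$, this becomes $3u(1-\cos\vartheta)=\frac32u^2-2\sum a_j^2$. Putting $w_j=a_j/u$ and $P_k=\sum_jw_j^k$, we arrive at
\[
\E(F)=\frac{4\pi^4}3\av{\big(\tfrac32-2P_2\big)^2}.
\]
The moments of $w_1$ are generated by the classical edge resistance of the anisotropic triangular lattice. Indeed, integrating first in $\eta$,
\[
\av{\frac{\lambda a_1}{\lambda a_1+a_2+a_3}}=\av{\frac{\lambda|S_1|}{\sqrt{(1+\lambda)^2-\lambda^2C_1^2}}}=\frac2\pi\arcsin\frac\lambda{1+\lambda}.
\]
We differentiate at $\lambda=1+t$ and get with $\kappa=1/(\pi\sqrt3)$
\[
\av{\frac{w_1(1-w_1)}{(1+tw_1)^2}}=\frac2{\pi(2+t)\sqrt{3+2t}}=\kappa\Big(1-\frac56t+\frac7{12}t^2+\dots\Big).
\]
The $w_j$ have the same distribution and $P_1=1$. Comparing coefficients therefore yields
\[
\av{P_2}=1-3\kappa,\qquad\av{P_3}=1-\tfrac{17}4\kappa,\qquad\av{P_4}=1-\tfrac{29}6\kappa.
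\]
Newton's identities for three variables give $P_2^2=2P_4-\frac83P_3+2P_2-\frac13$, hence $\av{P_2^2}=1-\frac{13}3\kappa$. Thus $\av{(\frac32-2P_2)^2}=\frac14+\frac23\kappa$, which is the assertion.
\end{pf}

\section{The second variation in codimension one}\label{second}

We identify $S^3$ with the unit quaternions. Tori close to the Clifford torus are graphs
\[
f_h=\cos\theta\;e^{\qi x}+\sin\theta\;\qk\,e^{\qi y},\qquad\theta=\frac\pi4+h(x,y).
\]
To shorten the expansion of $\E(f_h)$, we lift the frame to the double cover $S^3\times S^3$ of $SO(4)$. For a quaternion $X$, we write $X=X_0+X_1$ with $X_0\in{\rm span}(1,\qk)$ and $X_1\in{\rm span}(\qi,\qj)$.

\begin{lemma}\label{spin}
Let $f=AB$ and $\nu=A\qk B$ with unit quaternions $A,B$, and put $X=\bar AA'$, $Y=B\bar B'$. Then
\[
|f-f'|=|Y-X|,\qquad u\,(1-\cos\vartheta)=|Y_0-X_0|^2.
\]
\end{lemma}

\begin{pf}
The first identity holds as $Y-X=\bar A(f-f')\bar B'$. We put $\sigma_i=X_i\cdot Y_i$ and $\rho_i=(\qk X_i)\cdot Y_i$, so that $\sigma_i^2+\rho_i^2=|X_i|^2|Y_i|^2$. Since $\qk$ commutes with $X_0$ and anticommutes with $X_1$,
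\[
f\cdot f'=\sigma_0+\sigma_1,\quad\nu\cdot\nu'=\sigma_0-\sigma_1,\quad f\cdot\nu'=\rho_0-\rho_1,\quad\nu\cdot f'=-\rho_0-\rho_1.
\]
Hence \eqref{normal} equals $1-2\sigma_0+|X_0|^2|Y_0|^2-|X_1|^2|Y_1|^2=|X_0|^2+|Y_0|^2-2\sigma_0$.
\end{pf}

For a frequency $(m,l)\in\mathbb Z^2$, we abbreviate
\[
\begin{array}{c}
K=m^2+l^2,\qquad\psi=(m\xi+l\eta)/2,\qquad s=\sin\psi,\qquad c=\cos\psi,\\[1mm]
\zeta=s\,(mt_1-lt_2),\qquad\chi=s\,t_1t_2-c\,(mt_2+lt_1).
\end{array}
\]

\begin{proposition}\label{hessian}
For smooth real $h=\sum\hat h(m,l)e^{i(mx+ly)}$,
\[
\E(f_{th})=\E(f_0)+(2\pi)^4\,t^2\sum_{m,l}Q(m,l)\,|\hat h(m,l)|^2+O(t^3),
\]
where
\begin{equation}\label{Q}
Q(m,l)=\av{q^2\Big(6(\zeta-2cr)^2+16c^2r^2+2\chi^2+6s^2-4\Big)-\frac{2q(20q-3)}U\,s^2}.
\end{equation}
\end{proposition}

\begin{pf}
$\E(f_h)$ is invariant under translations of $h$ and under $h(x,y)\mapsto-h(y,x)$, as these come from isometries of $S^3$. Thus the first variation vanishes, and the second variation is diagonal in the Fourier basis. It remains to compute the coefficient of $t^2$ for $h=\sqrt2\cos(mx+ly)$ with $K\neq0$, and for $h=1$.

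We begin with a general small $h$. The unit quaternions
\[
A_*=e^{\qi(x-y)/2}e^{\qk\theta/2},\qquad B_*=e^{\qk\theta/2}e^{\qi(x+y)/2}
\]
satisfy $f_h=A_*B_*$, and $A_*\qi B_*$, $A_*\qj B_*$, $A_*\qk B_*$ are the unit vectors in the directions of the coordinates $x,y,\theta$ of $S^3$. In this frame, the normal is proportional to $\qk-h_1\qi-h_2\qj$, where, up to cubic terms,
\[
h_1=\frac{h_x}{\cos\theta}=\sqrt2\,h_x(1+h),\qquad h_2=\frac{h_y}{\sin\theta}=\sqrt2\,h_y(1-h).
\]
We may therefore apply Lemma \ref{spin} to $A=A_*e^{\omega/2}$ and $B=e^{-\omega/2}B_*$, where $\omega\in{\rm span}(\qi,\qj)$ equals $h_2\qi-h_1\qj$ up to cubic terms.

For any function $g$, we write $g^\pm=(g\pm g')/2$. Multiplying out, we find
\[
D:=\tfrac12(B_*\bar B_*'-\bar A_*A_*')=-S_1S_2\cos h^-+\qi\,S_1C_2\cos\theta^++\qj\,C_1S_2\sin\theta^++\qk\,C_1C_2\sin h^-.
\]
Then the lemma gives
\begin{equation}\label{integrand}
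\frac{(1-\cos\vartheta)^2}{|f-f'|^4}=\frac{|z|^4}{4|D|^8},\qquad z=\big(e^{-\omega/2}De^{\omega'/2}\big)_0=:-S_1S_2\,(z_1+\qk z_2).
\end{equation}
Expanding $z_1$ and $|D|^2$ to second order and $z_2$ to first order, we get
\begin{align*}
z_1&=1+t_1(1+h^+)h_x^--t_2(1-h^+)h_y^--\tfrac12(h^-)^2-|(\nabla h)^-|^2+t_1(hh_x)^-+t_2(hh_y)^-,\\
z_2&=-t_1t_2\,h^-+t_2\,h_x^++t_1\,h_y^+,\\
|D|^2&=\frac U2\Big(1-2rh^++2(h^-)^2\,\frac{1-U}U\Big).
\end{align*}
To second order, the area element is $d\mu=\frac12(1-2h^2+|\nabla h|^2)\,dx\,dy$.

Now we insert $h=t\sqrt2\cos(mx+ly)$. With $\varphi=(mx+ly)^+$, we have
\[
\begin{array}{ll}
h^+=t\sqrt2\,c\cos\varphi,&h^-=-t\sqrt2\,s\sin\varphi,\\[1mm]
(\nabla h)^+=-t\sqrt2\,(m,l)\,c\sin\varphi,\qquad&(\nabla h)^-=-t\sqrt2\,(m,l)\,s\cos\varphi.
\end{array}
\]
We fix $(\xi,\eta)$ and average over $\varphi$, which removes the last two terms of $z_1$. Replacing the coefficients of $t^2$ by their averages, we obtain up to $O(t^3)$
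\begin{align*}
(z_1^2+z_2^2)^2&=1-4\sqrt2\,t\,\zeta\cos\varphi+t^2\big(6\zeta^2+2\chi^2-(2+4K)s^2-4sc(mt_1+lt_2)\big),\\
(2|D|^2/U)^{-4}&=1+8\sqrt2\,t\,cr\cos\varphi+t^2\big(40c^2r^2-8s^2(1-U)/U\big).
\end{align*}
The two area elements contribute the factor $\frac14(1+t^2(2K-4))$. By \eqref{integrand}, this yields
\[
Q=\av{q^2\Big(6\zeta^2-32\zeta cr+40c^2r^2+2\chi^2+2K\cos2\psi-4sc(mt_1+lt_2)+6s^2-\frac{8s^2}U-4\Big)}.
\]
For $h=t$, the same expansions give $\av{q^2(40r^2-4)}$, which is this formula for $m=l=0$.

Finally, we integrate by parts. By \eqref{rules} and $\nabla s^2=sc\,(m,l)$,
\[
2K\av{q^2\cos2\psi}=8\av{q^2\zeta cr},\qquad-4\av{q^2sc(mt_1+lt_2)}=\av{\frac{2q(3-16q)}U\,s^2},
\]
and \eqref{Q} follows.
\end{pf}

\section{Positivity of the second variation}\label{positive}

The frequencies with $K=1,2$ belong to M\"obius transformations, as we will see in \S\ref{local}. In this section we show that all other frequencies increase the energy.

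\begin{proposition}\label{coercive}
There is $c_0>0$ such that $Q(m,l)\ge c_0(1+K)$ whenever $K\ne1,2$.
\end{proposition}

\begin{pf}
By symmetry, we may assume $0\le l\le m$. From Proposition \ref{momentlist}, we get
\[
Q(0,0)=36\av{q^2}-160\av{q^3}=\frac1{24\pi}>0.
\]
Thus let $m\ge2$. We use the sequences
\[
G(m,l)=\av{s^2/U},\qquad\varrho(m,l)=-\av{r\cos2\psi},
\]
which are tabulated in Appendix \ref{lattice}. As $q\le1/4$, we see from \eqref{rules} that
\[
\av{\frac{2q(20q-3)}U\,s^2}\le\av{\frac{4q}U\,s^2}=\frac12G-\frac12\av{r\,(\partial_\xi^2-\partial_\eta^2)s^2}=\frac12G+\frac{m^2-l^2}4\,\varrho.
\]
Dropping nonnegative terms in \eqref{Q}, we obtain $Q\ge P-V$ with
\begin{equation}\label{PV}
P=6\av{q^2(\zeta-2cr)^2},\qquad V=\frac12G(m,l)+\frac{m^2-l^2}4\,\varrho(m,l)+\frac5{12\pi}.
\end{equation}

\medskip\noindent
{\it The case $m=2$.}
For $l=0$, we have $\zeta=4(1-\alpha)$ and $c=1-2\alpha$. For $l=1$, the parts of $\zeta^2$ and $\zeta c$ which are even in $\eta$ are
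\[
(1-\beta)(3-2\alpha)^2+\frac{4(1-\alpha)(\alpha-\beta+\alpha\beta)^2}{\alpha\beta}\qquad\mbox{and}\qquad3-4\alpha-7\beta+16\alpha\beta-8\alpha^2\beta.
\]
For $l=2$, we have $\zeta=-4(\alpha-\beta)c_*/(S_1S_2)$ and $c=2c_*^2-1$ with $c_*=C_1C_2-S_1S_2$. Symmetrizing under $\eta\mapsto-\eta$ and $\alpha\leftrightarrow\beta$, we may replace $\zeta^2$ and $\zeta cr$ by the following expressions.
\[
\begin{array}{c|l|l}
l&\zeta^2&\zeta cr\\\hline
0&16-16U+8U^2-16qU^2&r^2(4U^2-6U)\\
1&(4-2U)/q-7-\frac52U-2U^2+28qU^2-4qU^3&r^2(\frac32U-4qU^3)\\
2&16r^2(1-U+2qU^2)/q&4r^2(5U-6U^2+8qU^3)
\end{array}
\]
We use $r^2=1-4q$, Proposition \ref{momentlist} and $P\ge6\av{q^2\zeta^2}-24\av{q^2\zeta cr}$. With the two means rounded to four decimals, we get
\[
\begin{array}{c|c|r|c|c}
l&\av{q^2\zeta^2}&\av{q^2\zeta cr}&P\ge&V\le\\\hline
0&0.1352&-0.0053&0.93&0.59\\
1&0.1168&0.0017&0.65&0.55\\
2&0.1803&0.0053&0.95&0.56
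\end{array}
\]
Hence $Q(2,l)>0$.

\medskip\noindent
{\it A test function for $m\ge3$.}
We put $T=m\sin\xi-l\sin\eta$. As $m\ge3$,
\[
\av{s^2T^2}=\av{T^2\sin^22\psi}=K/4.
\]
The Cauchy--Schwarz inequality gives $P\ge24I^2/K$ for
\[
I=\av{q(\zeta-2cr)\,sT}=\av{q\zeta sT}-\av{qr\,T\sin2\psi}.
\]
Since $\av{q^2r^2}=11/(960\pi)$, the last term has modulus at most $0.0302\sqrt K$. By \eqref{rules},
\[
q\zeta s=\tfrac14(1-\cos2\psi)\,(m\partial_\xi+l\partial_\eta)r.
\]
Moreover $\av{\sin(i\xi+j\eta)\,(m\partial_\xi+l\partial_\eta)r}=(mi+lj)\varrho(i,j)$ for integers $i,j$. Therefore $\av{q\zeta sT}=\frac14K\varrho(1,0)-J$, where
\begin{align*}
J&=\frac m8\Big((K+m)\varrho(m+1,l)-(K-m)\varrho(m-1,l)\Big)\\
&\quad-\frac l8\Big((K+l)\varrho(m,l+1)-(K-l)\varrho(m,l-1)\Big).
\end{align*}
As $\frac14\varrho(1,0)=\frac1\pi-\frac14>0.0683$, we conclude
\begin{equation}\label{Pbound}
P\ge\frac{24}K\Big(0.0683\,K-0.0302\sqrt K-J\Big)_+^2.
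\end{equation}

\medskip\noindent
{\it The cases $m=3,4$.}
We insert the values of Appendix \ref{lattice} into \eqref{PV} and \eqref{Pbound}.
\[
\begin{array}{c|rrrr|rrrrr}
(m,l)&(3,0)&(3,1)&(3,2)&(3,3)&(4,0)&(4,1)&(4,2)&(4,3)&(4,4)\\\hline
J\le&-0.11&0.04&0.12&0.15&-0.10&0.00&0.09&0.14&0.15\\
P\ge&1.07&0.71&0.80&1.20&1.72&1.51&1.56&1.92&2.60\\
V\le&0.66&0.63&0.61&0.63&0.70&0.68&0.66&0.66&0.67
\end{array}
\]
Again $Q>0$.

\medskip\noindent
{\it The case $m\ge5$.}
We define $\sigma\ge0$ by $\cosh\sigma=2-\cos\eta$ and put $\gamma=\tanh(\sigma/2)\le1/\sqrt2$. By \eqref{residue},
\[
J=\frac12\av{\gamma e^{-m\sigma}\Big((m^2\cosh\sigma-l^2\cos\eta)\cos l\eta-K(m\sinh\sigma\cos l\eta-l\sin\eta\sin l\eta)\Big)}.
\]
As $|\sin\eta|\le\sinh\sigma$ and $l\le m$, this implies
\[
\frac{2|J|}K\le\frac1\pi\int_0^\pi\gamma e^{-m\sigma}\big(\cosh\sigma+\sqrt2\,m\sinh\sigma\big)\,d\eta.
\]
On $[0,\pi/2]$, the relation $\sin(\eta/2)=\sinh(\sigma/2)$ gives $\gamma\,d\eta\le\sqrt2\sinh(\sigma/2)\,d\sigma$. Extending the integral to all $\sigma>0$, we bound this part by
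\[
\frac{\sqrt2}\pi\cdot\frac{(\frac12+\sqrt2)m^2+\frac38}{(m^2-\frac94)(m^2-\frac14)}\le0.0386.
\]
On $[\pi/2,\pi]$, we have $e^{-m\sigma}\cosh\sigma\le2(2-\sqrt3)^m$, so this part is at most
\[
\frac{1+\sqrt2\,m}{\sqrt2}\,(2-\sqrt3)^m\le0.0079.
\]
Both expressions decrease for $m\ge5$, and we have evaluated them at $m=5$. Thus $|J|\le0.02325\,K$. With $\sqrt K\le K/5$, we get from \eqref{Pbound}
\[
P\ge24\cdot0.039^2\,K\ge0.0365\,K.
\]
On the other hand, Appendix \ref{lattice} gives $G(m,l)\le G(m,m)\le\frac K{25}G(5,5)$ and $\varrho(m,l)\le\varrho(5,0)$. Hence
\[
V\le\Big(\frac{G(5,5)}{50}+\frac{\varrho(5,0)}4+\frac1{60\pi}\Big)K\le0.0315\,K.
\]
Therefore $Q\ge0.005\,K$ for $m\ge5$. Together with the finitely many cases above, this proves the proposition.
\end{pf}

\section{Local minimality}\label{local}

The second variation controls only the $W^{1,2}$-norm, whereas the remainder involves second derivatives. We close this gap by interpolation.

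\begin{proposition}\label{growth}
There are $\delta,c_1>0$ such that every smooth $h$ with $\|h\|_{C^4}\le\delta$ and $\hat h(m,l)=0$ for $K=1,2$ satisfies
\[
\E(f_h)\ge\E(f_0)+c_1\|h\|^2_{W^{1,2}}.
\]
\end{proposition}

\begin{pf}
As $W^{2,3}(T^2)$ is an algebra, $\|\partial_t^jf_{th}\|_{W^{2,3}}\le C\|h\|^j_{W^{2,3}}$ for $0\le t\le1$ and $j=1,2,3$. By \eqref{multi}, the third derivative of $t\mapsto\E(f_{th})$ is bounded by $C\|h\|_{W^{2,3}}^3$. The Gagliardo--Nirenberg inequality
\[
\|Dv\|_{L^3}\le C\|v\|_{L^2}^{2/3}\|v\|_{C^3}^{1/3},
\]
see \cite{Ni}, applied to $v=\nabla h$, gives $\|h\|_{W^{2,3}}^3\le C\|h\|_{C^4}\|h\|_{W^{1,2}}^2$. Taylor's formula and Propositions \ref{hessian} and \ref{coercive} now imply
\[
\E(f_h)-\E(f_0)\ge\big((2\pi)^2c_0-C\delta\big)\|h\|_{W^{1,2}}^2,
\]
and we choose $\delta$ small.
\end{pf}

\begin{theorem}\label{main}
The Clifford torus is a local minimizer of the M\"obius energy in $S^n$ if and only if $n=3$. More precisely:
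\begin{enumerate}
\item[(i)] Every smooth embedding $f:T^2\to S^3$ sufficiently close to $f_0$ in $C^4$ satisfies $\E(f)\ge5\pi^3/3$, with equality only for M\"obius images of the Clifford torus.
\item[(ii)] In $S^n$, $n\ge4$, the Clifford torus is a critical point of index at least $4(n-3)$.
\item[(iii)] The equilateral torus in $S^5$ has energy $\pi^4/3+8\pi^3/(9\sqrt3)<5\pi^3/3$.
\end{enumerate}
\end{theorem}

\begin{pf}
After a reparametrization, $f=f_h$ with $\|h\|_{C^4}$ small. Let $\mathcal Z$ be the $8$-dimensional space of conformal vector fields on $S^3\subseteq\R^2\times\R^2$ spanned by the gradients of the linear functions and by the infinitesimal rotations that mix the two factors. Along $f_0$, the normal components of the former span the functions with $K=1$, and those of the latter span the functions with $K=2$.

For small $Z\in\mathcal Z$, the M\"obius transformation $\exp Z$ maps the graph of $h$ to the graph of a function $H(Z,h)$. This function is small in $C^4$ if $Z$ and $\|h\|_{C^4}$ are small. The map $H:\mathcal Z\times C^4\to C^0$ is continuously differentiable near zero, and $\partial_ZH(0,0)$ assigns to $Z$ its normal component. By the implicit function theorem, there is a small $Z=Z(h)$ for which the Fourier coefficients of $H(Z,h)$ with $K=1,2$ vanish. Proposition \ref{growth} gives
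\[
\E(f)=\E(f_H)\ge\E(f_0)+c_1\|H\|^2_{W^{1,2}},
\]
and (i) follows.

The first variation at $f_0$ vanishes inside $S^3$ by Proposition \ref{hessian}. In the remaining directions of $S^n$, it vanishes by reflection symmetry. Theorem \ref{unstable} with $p=1$ and $N=n-3$ provides a space of normal variations of dimension $4(n-3)$ on which the second variation is negative definite. This is (ii), and (iii) is Proposition \ref{equilateral}.
\end{pf}

\bigskip\noindent{\LARGE\bf Appendix}
\appendix

\section{Moments}\label{moments}

\begin{proposition}\label{momentlist}
The means $M_{ij}=\av{U^iq^j}$ over $T^2$ satisfy
\[
\begin{array}{lll}
M_{01}=\dfrac1{2\pi},&M_{02}=\dfrac5{48\pi},&M_{03}=\dfrac{89}{3840\pi},\\[3mm]
M_{11}=\dfrac12-\dfrac1\pi,&M_{12}=\dfrac1{8\pi},&M_{13}=\dfrac{11}{384\pi},\\[3mm]
M_{21}=\dfrac14,&M_{22}=\dfrac38-\dfrac1\pi,&M_{23}=\dfrac1{24\pi},\\[3mm]
M_{32}=\dfrac2{3\pi}-\dfrac18,\qquad&M_{33}=\dfrac5{16}-\dfrac{11}{12\pi},\qquad&M_{34}=\dfrac1{64\pi}.
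\end{array}
\]
\end{proposition}

\begin{pf}
Let $w=e^t\beta/(\alpha+e^t\beta)$. Integrating first in $\xi$, we get the edge resistance of the anisotropic square lattice,
\[
\av w=\av{\Big(\frac{e^t\beta}{1+e^t\beta}\Big)^{1/2}}=\frac2\pi\arctan e^{t/2}.
\]
The function $g=\partial_tw=w(1-w)$ equals $q$ at $t=0$ and satisfies
\[
\av g=\frac1{2\pi\cosh(t/2)},\qquad\partial_t^2g=g-6g^2,\qquad\partial_t^2(g^2)=4g^2-20g^3.
\]
This gives the first row. Next, integrating first in $\eta$,
\[
\av{\frac{\alpha^j}U}=\frac1\pi\int_0^1\frac{\alpha^{j-1}}{\sqrt{1-\alpha^2}}\,d\alpha,
\]
which is $1/\pi$ for $j=2$ and $2/(3\pi)$ for $j=4$. From $\alpha\beta=\alpha U-\alpha^2$ and $\alpha^2\beta^2=\alpha^4+U\alpha^2(\beta-\alpha)$, we obtain $M_{11}$ and $M_{32}$. Clearly $M_{21}=\av{\alpha\beta}=1/4$.

Finally, for $W=U^iq^j$,
\[
\partial_\xi(W\sin\xi)=W\Big((1-\alpha)\big(i(1+r)-2jr\big)+1-2\alpha\Big).
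\]
We insert $2\alpha=U(1+r)$ and take the mean, which removes the odd powers of $r$. This yields
\[
(i+1)M_{ij}=(i+1-j)M_{i+1,j}+(4j-2i)M_{i+1,j+1},
\]
and the remaining values follow.
\end{pf}

\section{The lattice potential}\label{lattice}

The function $2G(m,l)=2\av{s^2/U}$ is the potential kernel of the simple random walk on $\mathbb Z^2$. By McCrea and Whipple \cite{MW}, see also \cite{Sp} \S15, $G$ is symmetric and even in each variable, it equals the mean of its four neighbours outside the origin, and
\[
G(0,0)=0,\qquad G(1,0)=\frac12,\qquad G(m,m)=\frac2\pi\sum_{j=1}^m\frac1{2j-1}.
\]
These properties determine $G$ recursively. Writing $1/(2U)=\int_0^\infty e^{-2tU}dt$, we have
\[
G(m,l)=\int_0^\infty e^{-2t}\big(I_0(t)^2-I_m(t)I_l(t)\big)\,dt
\]
with the modified Bessel functions $I_0\ge I_1\ge\dots\ge0$. In particular, $G(m,l)\le G(m,m)$ for $0\le l\le m$.

The sequence $\varrho(m,l)=-\av{r\cos2\psi}$ is even in each variable and satisfies $\varrho(l,m)=-\varrho(m,l)$. From $r=(\cos\eta-\cos\xi)/(2U)$ and the mean value property, we get
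\[
\varrho(m,l)=G(m,l+1)+G(m,l-1)-2G(m,l)\qquad\mbox{for }(m,l)\ne0.
\]
With $\cosh\sigma=2-\cos\eta$, we also have $r=1-2(\cosh\sigma-1)/(\cosh\sigma-\cos\xi)$. The Fourier series of the Poisson kernel then gives
\begin{equation}\label{residue}
\varrho(m,l)=2\av{\tanh(\sigma/2)\,e^{-m\sigma}\cos l\eta}\qquad\mbox{for }m\ge1.
\end{equation}
Hence $|\varrho(m,l)|\le\varrho(5,0)$ for $m\ge5$. The recursion yields the following rounded values.
\[
\begin{array}{c|cccccc}
G&l=0&1&2&3&4&5\\\hline
m=1&0.50000&0.63662\\
2&0.72676&0.77324&0.84883\\
3&0.86056&0.88075&0.92441&0.97615\\
4&0.95399&0.96479&0.99192&1.02789&1.06710\\
5&1.02580&1.03250&1.05061&1.07638&1.10630&1.13783
\end{array}
\]
\[
\begin{array}{c|cccccc}
\varrho&l=0&1&2&3&4&5\\\hline
m=1&0.27324&0\\
2&0.09296&0.02911&0\\
3&0.04038&0.02347&0.00808&0\\
4&0.02161&0.01633&0.00883&0.00325&0\\
5&0.01339&0.01141&0.00767&0.00415&0.00160&0
\end{array}
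\]

\begin{thebibliography}{99}

\bibitem{AS} D. Auckly, L. Sadun, A family of M\"obius invariant 2-knot energies, in: {\it Geometric Topology (Athens, GA, 1993)}, AMS/IP Stud. Adv. Math. 2.1 (1997), 235--258.

\bibitem{FHW} M. Freedman, Z.-X. He, Z. Wang, M\"obius energy of knots and unknots, {\it Ann. of Math.} 139 (1994), 1--50.

\bibitem{KvdM} B. K\"afer, H. von der Mosel, M\"obius-invariant self-avoidance energies for non-smooth sets of arbitrary dimension and co-dimension, {\it Adv. Math.} 426 (2023).

\bibitem{KS} R. Kusner, J. Sullivan, M\"obius energies for knots and links, surfaces and submanifolds, in: {\it Geometric Topology (Athens, GA, 1993)}, AMS/IP Stud. Adv. Math. 2.1 (1997), 570--604.

\bibitem{MN} F. C. Marques, A. Neves, Min-max theory and the Willmore conjecture, {\it Ann. of Math.} 179 (2014), 683--782.

\bibitem{MW} W. H. McCrea, F. J. W. Whipple, Random paths in two and three dimensions, {\it Proc. Roy. Soc. Edinburgh} 60 (1940), 281--298.

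\bibitem{NW} R. Ni, P. Wang, The Willmore conjecture for 2-tori in the $n$-sphere, arXiv:2612.14351 (2026).

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, {\it Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{OH} J. O'Hara, Energy of a knot, {\it Topology} 30 (1991), 241--247.

\bibitem{Sp} F. Spitzer, {\it Principles of Random Walk}, 2nd edition, Springer, 1976.

\bibitem{We} J. Weiner, On a problem of Chen, Willmore, et al., {\it Indiana Univ. Math. J.} 27 (1978), 19--35.

\end{thebibliography}

\end{document}
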